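\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Hc}{\mathscr{H}}
\newcommand{\Tc}{\mathscr{T}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\re}{Re}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A Liouville theorem for harmonic morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a harmonic morphism from a connected open subset of $\R^m$ to $\R^n$, $n\geq3$, is the restriction of a polynomial map as soon as a canonically associated distribution, which contains the horizontal one, is bracket generating. Nothing is assumed on the size of the domain or on the dimension of the fibres. The same conclusion holds for twistorial harmonic morphisms and for algebraic ones. We also prove that an analytic conformal foliation of codimension at least three, on an open subset of $\R^m$, is algebraic if its orthogonal complement is bracket generating.
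\end{abstract}

\maketitle

\section*{Introduction}

A \emph{harmonic morphism} is a map between Riemannian manifolds which pulls back local harmonic functions to harmonic functions. By \cite{Fug}, \cite{Ish} (see \cite{BW}), a map $\phi$ with values in $\R^n$ has this property if and only if it is harmonic and \emph{horizontally conformal}:
\begin{equation}\label{e:hm}
\Delta\phi^i=0\;,\qquad g(\nabla\phi^i,\nabla\phi^j)=\lambda^2\delta^{ij}\qquad(i,j=1,\dots,n)\;,
\end{equation}
for some function $\lambda$. At regular points the gradients $\nabla\phi^i$ span the \emph{horizontal distribution} $\Hc$.

The Gibbons--Hawking construction \cite{GH} produces twistorial harmonic morphisms from hyper-K\"ahler four-manifolds to $\R^3$, and Pantilie \cite{Pan} uses the Ward transform to look for their analogues in higher dimensions. However, even on a flat domain, it is not known what the local solutions of \eqref{e:hm} are. For a connected open set $U\subseteq\R^m$ and a harmonic morphism $\phi:U\to\R^n$, recall the following facts:

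\quad(1) if $n=2$ then $\phi$ may be transcendental and may have a natural boundary (take any holomorphic function),

\quad(2) if $m=n\geq3$ then $\phi$ is affine (compare Liouville's theorem on conformal maps),

\quad(3) if $n\geq3$ and $U$ is $\R^m$, or the complement of a closed polar set, then $\phi$ is polynomial, of degree at most $\frac{m-2}{n-2}$ (Ababou, Baird and Brossard \cite{ABB}).

\emph{Is \emph{(3)} a local phenomenon, as \emph{(2)} is?} The proof of (3) uses potential theory on the whole of $\R^m$ and says nothing about germs. There are local classifications when the fibres have dimension one \cite{Bry} or are totally geodesic \cite{KW}, \cite{Gud}. We know of no local result without restrictions on the fibres.

In this paper we answer the question in all dimensions, under a condition of bracket generation. For any null vector $a\in\C^n$, the level hypersurfaces of the complexification of $a\cdot\phi$ are foliated by the fibres of their Gauss maps. As $a$ varies, the tangent spaces of these fibres span a distribution $\Tc\supseteq\Hc$. We prove that \emph{if $n\geq3$ and $\Tc$ is bracket generating then $\phi$ is the restriction of a polynomial map} (Theorem \ref{thm:main}). In particular, this applies if $\Hc$ is bracket generating at one point. The same theorem shows that \emph{twistorial harmonic morphisms from open subsets of $\R^m$ to $\R^n$, $n\geq3$, are polynomial} (Corollary \ref{cor:cases}). We have not been able to remove the hypothesis on $\Tc$, although we know of no harmonic morphism which violates it; see Remark \ref{rem:open}.

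The proof has two parts. In Sections \ref{s:fields} and \ref{s:twistorial} we show that $\phi$ is algebraic (Theorem \ref{thm:algebraic}). Only the function $a\cdot\phi$ is controlled along the leaves corresponding to $a$; by differentiating with respect to the twistor parameter, we control all the jets of $\phi$ there. We then move along chains of leaves. The use of chains follows the algebraicity theorems of Webster \cite{Web} and of Baouendi, Ebenfelt and Rothschild \cite{BER} in CR geometry, where bracket generation plays the same role, and the theorem of Cecil, Chi and Jensen \cite{CCJ} on Dupin hypersurfaces.

In Section \ref{s:branching} we prove, with no further hypothesis, that \emph{algebraic harmonic morphisms to $\R^n$, $n\geq3$, are polynomial} (Theorem \ref{thm:nash}). The point is that a branch locus of codimension two would force a nonzero scalar matrix of order $n$ to have rank at most two. Once branching is excluded, the argument of \cite{ABB} applies.

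The main results are collected in Section \ref{s:liouville}. In Section \ref{s:foliations} we allow arbitrary codomains. We prove the algebraicity of conformal foliations (Theorem \ref{thm:foliation}) and apply it to hyperbolic manifolds of finite volume (Corollary \ref{cor:hyperbolic}).

\section{Algebraic vector fields}\label{s:fields}

In this section and the next we work in the complex analytic category, and the dot denotes the standard complex bilinear product. A meromorphic function is \emph{algebraic} if it is algebraic over the field $\C(x)$ of rational functions.

Let $U\subseteq\C^m$ be open and connected. Let $\F$ be a field of meromorphic functions on $U$ which contains $\C(x)$ and is stable under the partial derivatives $\partial_i$. For a vector field $k\in\F^m$ and $u\in\F$, denote by $\sigma_k(u)\in\F[[t]]$ the Taylor series, with respect to $t$, of $u\bigl(x+t\,k(x)\bigr)$. Then $\sigma_k:\F\to\F[[t]]$ is an injective morphism of rings. Let
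$$\F_k=\bigl\{u\in\F\;\big|\;\sigma_k(u)\text{ is algebraic over }\F(t)\bigr\}\;.$$

\begin{defn}
The vector field $k$ is \emph{algebraic, with respect to $\F$}, if $\F_k=\F$.
\end{defn}

\begin{lem}\label{lem:subfield}
The set $\F_k$ is a subfield of $\F$ which contains $\C(x)$, is algebraically closed in $\F$, and is stable under the partial derivatives.
\end{lem}
\begin{proof}
Only the last assertion needs a proof. The derivation $\partial_i$ acts on the coefficients of the elements of $\F((t))$ and preserves $\F(t)$. Hence it preserves the elements algebraic over $\F(t)$. By the chain rule,
$$\partial_i\bigl(\sigma_k(u)\bigr)=\sum_j\bigl(\delta_{ij}+t\,\partial_ik_j\bigr)\,\sigma_k(\partial_ju)\;,$$
and the matrix of this linear system is invertible over $\F(t)$.
\end{proof}

\begin{prop}\label{prop:chains}
Let $k_1,\dots,k_r$ be algebraic with respect to $\F$. Suppose that, together with their iterated brackets, they span the tangent space at some point where they are holomorphic. Then every $u\in\F$ is algebraic.
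\end{prop}
\begin{proof}
Let $x_0$ be such a point; the same condition holds in a neighbourhood of it. Write $f_i^t(x)=x+t\,k_i(x)$. To a word $w=(i_1,\dots,i_N)$ associate the germ, at $(x_0,0)$, of
$$F_w(x,t_1,\dots,t_N)=f_{i_N}^{t_N}\circ\dots\circ f_{i_1}^{t_1}(x)\;.$$
Choose $w$ for which the generic rank $d$ of $F_w(x_0,\cdot)$ is maximal. Take a small $t^0$ at which this rank is attained. Then $F_w(x_0,\cdot)$ maps a neighbourhood of $t^0$ onto a submanifold $S$ of dimension $d$. For each $i$, the map corresponding to the word $(w,i)$ has rank at most $d$. Its derivative with respect to the last variable, when that variable is zero, is $k_i$. So all the $k_i$ are tangent to $S$, and therefore $d=m$. Consequently, $F_w(x,\cdot)$ has generic rank $m$ for all $x$ near $x_0$.

Next, for any word $w$ and any $u\in\F$, the function $u\circ F_w$ is algebraic over $\F(t_1,\dots,t_N)$. Indeed, by induction, $u\circ F_{(i_2,\dots,i_N)}$ satisfies a nonzero polynomial equation with coefficients in $\F[t_2,\dots,t_N]$. On replacing $x$ by $f_{i_1}^{t_1}(x)$, we obtain a nonzero polynomial equation for $u\circ F_w$ whose coefficients are algebraic over $\F(t_1,\dots,t_N)$.

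Fix $u$ and apply this to $u$ and to the coordinate functions. For a generic $x$ near $x_0$, the components of the map
$$t\mapsto\bigl(F_w(x,t),u(F_w(x,t))\bigr)\in\C^{m+1}$$
are algebraic functions of $t$, and this map has generic rank $m$. Thus its image, which contains an open subset of the graph of $u$, lies in an algebraic hypersurface.
\end{proof}

\section{Twistorial structures}\label{s:twistorial}

Distributions are allowed to have singularities; that is, they are generated by meromorphic vector fields. A distribution is \emph{bracket generating} if its sections and their iterated brackets span the tangent space at one regular point, and hence on a dense open set.

\begin{defn}\label{defn:twistorial}
Let $U\subseteq\C^m$ be open and connected, and let $\phi:U\to\C^n$ be holomorphic. A \emph{twistorial structure} for $\phi$ consists of a polynomial map $a:\C^d\to\C^n$, whose image spans $\C^n$, and a family of distributions $(D_\zeta)$ on $U$. The family is generated by finitely many vector fields which are polynomials in $\zeta\in\C^d$ with meromorphic coefficients. For generic $\zeta$, the following must hold on a dense open set:

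\quad(i) $D_\zeta$ is integrable and its leaves are open subsets of affine subspaces,

\quad(ii) the function $a(\zeta)\cdot\phi$ is affine on each leaf.

The \emph{span} of the structure is the smallest distribution which contains $D_\zeta$ for generic $\zeta$.
\end{defn}

For real analytic maps, these notions refer to their holomorphic extensions. The union of the leaf spaces of the $D_\zeta$ plays the role of a twistor space. For $d=1$, the span corresponds to the image of $\rho$ in the $\rho$-quaternionic geometry of \cite{Pan-q}, \cite{Pan}.

\begin{exm}[The canonical structure]\label{exm:canonical}
Let $\phi$ be a nonconstant real analytic horizontally conformal map from a connected open subset of $\R^m$ to $\R^n$. Parametrize the null directions of $\C^n$ by
$$a(\zeta)=\bigl(1-\zeta\cdot\zeta\,,\;{\rm i}(1+\zeta\cdot\zeta)\,,\;2\zeta\bigr)\;,\qquad\zeta\in\C^{n-2}\;.$$
These vectors span $\C^n$ precisely when $n\geq3$, which we assume. For $a=a(\zeta)$, put $V=\nabla(a\cdot\phi)$ and $H=\Hess(a\cdot\phi)$, and define
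$$D_\zeta=\bigl\{k\;\big|\;V\cdot k=0\,,\;Hk\in\C V\bigr\}\;.$$
This is the kernel of the differential of the Gauss map of the level hypersurfaces of $a\cdot\phi$. It is classical that, where the rank of the Gauss map is constant, its fibres are open subsets of affine subspaces (see \cite{HN}, \cite{FP}). As $D_\zeta$ is defined by linear equations which are polynomial in $\zeta$, we obtain a twistorial structure. We denote its span by $\Tc$.

Horizontal conformality gives $V\cdot V=0$ and, by differentiation, $HV=0$. Thus $V\in D_\zeta$, and therefore $\Hc\subseteq\Tc$. The null cone is invariant under conjugation, so $\Tc$ is real at the generic real point.
\end{exm}

\begin{exm}[Twistorial maps]\label{exm:hermitian}
Let $(J_\zeta)_{\zeta\in\C^d}$ be real analytic orthogonal complex structures on a connected open set $U\subseteq\R^m$, two of which are opposite to each other. Suppose that their $(0,1)$-spaces $D_\zeta$ have local frames which are polynomial in $\zeta$. The basic example is given by the twistor sphere, with one point removed, of a hyper-Hermitian structure.

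We say that $\phi:U\to\R^n$ is \emph{twistorial} if, for some such family and some polynomial map $a:\C^d\to\C^n$ whose image spans $\C^n$, the function $a(\zeta)\cdot\phi$ is $J_\zeta$-holomorphic for every $\zeta$. For the maps of \cite{Pan} with values in the representation spaces $U_k$ of ${\rm SO}(3)$, the map $a$ parametrizes the Veronese curve.

For sections $X,Y,Z$ of $D_\zeta$, the expression $(\nabla_XY)\cdot Z$ is symmetric in $X,Y$ and skew-symmetric in $Y,Z$. So it vanishes, and $\nabla_XY\in D_\zeta^\perp=D_\zeta$. Hence the complexified leaves are affine, and $a(\zeta)\cdot\phi$ is constant on them. We obtain a twistorial structure. Its span is the whole tangent bundle, because it contains the $(0,1)$-spaces of two opposite complex structures.
\end{exm}

\begin{thm}\label{thm:algebraic}
If $\phi$ admits a twistorial structure whose span is bracket generating then the components of $\phi$ are algebraic.
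\end{thm}
\begin{proof}
Let $l$ be the generic rank of $D_\zeta$. After permuting the coordinates, $D_\zeta$ has a basis
$$k_j(\zeta,x)=e_j+\sum_{i>l}M_{ij}(\zeta,x)\,e_i\qquad(j=1,\dots,l)\;,$$
where the $M_{ij}$ are rational functions of $\zeta$ with meromorphic coefficients. Write $M_{ij}=A_{ij}/B_{ij}$ in lowest terms, with one coefficient of $B_{ij}$ equal to $1$. Let $\F$ be the field generated over $\C(x)$ by the components of $\phi$, the coefficients of the $A_{ij}$ and $B_{ij}$, and all their partial derivatives.

Let $\zeta_0$ be a point at which no $B_{ij}$ is the zero function of $x$. The coefficients of $A_{ij}$ and $B_{ij}$ belong to the field generated by the Taylor coefficients $\partial_\zeta^\beta M_{ij}(\zeta_0,\cdot)$. Indeed, given their degrees and the normalization, they form the unique solution of the linear system $B_{ij}M_{ij}-A_{ij}=0$.

Fix $j$, and put $k(\zeta)=k_j(\zeta,\cdot)$ and $k=k(\zeta_0)$. We claim that $k$ is algebraic with respect to $\F$. Conditions (i) and (ii) of Definition \ref{defn:twistorial} give
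\begin{align}
M\bigl(\zeta,x+t\,k(\zeta)\bigr)&=M(\zeta,x)\;,\label{e:M}\\
a(\zeta)\cdot\phi\bigl(x+t\,k(\zeta)\bigr)&=a(\zeta)\cdot\phi(x)+t\,a(\zeta)\cdot{\rm d}\phi_x\bigl(k(\zeta)\bigr)\;.\label{e:phi}
\end{align}
These are identities of power series in $t$, with coefficients in $\F(\zeta)$ which are regular at $\zeta_0$.

Apply $\partial_\zeta^\beta$ to \eqref{e:M} and put $\zeta=\zeta_0$. The result expresses $\sigma_k\bigl(\partial_\zeta^\beta M(\zeta_0,\cdot)\bigr)$ as an element of $\F$ plus a linear combination, with coefficients in $\F[t]$, of series
$$\sigma_k\bigl(\partial_x^\gamma\partial_\zeta^{\beta'}M(\zeta_0,\cdot)\bigr)\;,\qquad|\beta'|<|\beta|\;.$$
By Lemma \ref{lem:subfield} and induction on $|\beta|$, all the Taylor coefficients of $M$ at $\zeta_0$ belong to $\F_k$. Hence so do the coefficients of the $A_{ij}$ and $B_{ij}$.

The same induction, applied to \eqref{e:phi}, shows that $\partial_\zeta^\beta a(\zeta_0)\cdot\phi\in\F_k$ for every $\beta$. The vectors $\partial_\zeta^\beta a(\zeta_0)$ span $\C^n$, so the components of $\phi$ belong to $\F_k$. By Lemma \ref{lem:subfield}, $\F_k=\F$, as claimed.

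Finitely many of the vector fields $k_j(\zeta_0,\cdot)$, for various $j$ and $\zeta_0$, generate the span. So Proposition \ref{prop:chains} applies.
\end{proof}

\section{Algebraic harmonic morphisms}\label{s:branching}

We return to the real setting. In this section $M$ is either $\R^m$ or the round sphere $S^m$. On the latter we use stereographic coordinates, and the word `algebraic' refers to them.

Let $X_1,\dots,X_L$ be Killing vector fields on $M$ such that $g(\nabla u,\nabla v)=\sum_iX_i(u)X_i(v)$ for all functions $u,v$. We may take the coordinate vector fields on $\R^m$, and the standard infinitesimal rotations on $S^m$. For $I=(i_1,\dots,i_k)$ write $X_I=X_{i_1}\cdots X_{i_k}$ and $|I|=k$.

\begin{lem}\label{lem:gram}
Let $\psi$ be a harmonic morphism from an open subset of $M$ to $\R^n$. Then, for every $k\geq1$, the matrix
$$G_k=\Bigl(\sum_{|I|=k}X_I(\psi^i)\,X_I(\psi^j)\Bigr)_{i,j}$$
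is a multiple of the identity at each point.
\end{lem}
\begin{proof}
For $k=1$ this is horizontal conformality. Killing vector fields commute with $\Delta$, so the functions $X_I(\psi^i)$ are harmonic. Therefore $\Delta G_k=2G_{k+1}$.
\end{proof}

Let $\Gamma\subseteq M$ be an analytic submanifold of codimension $c\in\{1,2\}$. Let $(s,y)$ be Fermi coordinates along it, with $s\in\Gamma$ and $y\in\R^c$. Write $y=r\theta$, with $r>0$ and $\theta\in S^{c-1}$. A \emph{wedge at $(s_0,\theta_0)$} is a set of points for which $(s,\theta)$ is close to $(s_0,\theta_0)$ and $r$ is small. A function on a wedge \emph{has a Puiseux expansion} if, for some $N$, its product with a power of $r$ is an analytic function of $(s,\theta,r^{1/N})$ near $(s_0,\theta_0,0)$.

\begin{prop}\label{prop:wedge}
Let $n\geq3$, and let $\psi$ be a harmonic morphism from a wedge at $(s_0,\theta_0)$ to $\R^n$. If $\psi$ has a Puiseux expansion then it extends analytically to a neighbourhood of $s_0$ in $M$.
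\end{prop}
\begin{proof}
Write $\psi=\sum_\alpha h_\alpha(s,y)$, where $h_\alpha$ is homogeneous of degree $\alpha\in\frac1N\mathbb{Z}$ in $y$. We claim that every $h_\alpha$ is a polynomial in $y$.

Otherwise, let $\alpha$ be the least exponent for which this fails. The sum $\psi_0$ of the terms of lower degree is analytic in a full neighbourhood of $s_0$. In Fermi coordinates, $\Delta$ is the sum of the Euclidean Laplacian $\Delta_y$ and of operators which lower the degree in $y$ by at most one. Hence $\Delta_yh_\alpha$ is the part of degree $\alpha-2$ of $-\Delta\psi_0$. In particular, it is a polynomial in $y$.

If $\alpha$ were a positive integer, then $h_\alpha$ would differ from a polynomial by a homogeneous harmonic function of degree $\alpha$ in at most two variables. Such a function is a polynomial. So $\alpha$ is not a positive integer, and consequently $\Delta_yh_\alpha=0$. This is impossible if $c=1$, as $h_\alpha$ would be affine in $y$. If $c=2$ then, with $z=y_1+{\rm i}y_2$,
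$$h_\alpha=\re\bigl(u(s)z^\alpha\bigr)\quad(\alpha\neq0)\;,\qquad h_0=b(s)+\re\bigl(u(s)\log z\bigr)\;,$$
where $u$ is $\C^n$-valued and not identically zero.

Fix an integer $k>\max(\alpha,0)$, a point $s$ with $u(s)\neq0$, and a direction $\theta$ of the wedge. The $k$-th derivative of $z^\alpha$, or of $\log z$ if $\alpha=0$, is a nonzero multiple of $z^{\alpha-k}$. The derivatives of $\psi_0$ and of $b$ are bounded. Thus there is a nonzero $v\in\C^n$ such that, for $|I|=k$ and $r\to0$,
$$X_I(\psi)=\re\bigl(v\,z^{\alpha-k}\,X_{i_1}(z)\cdots X_{i_k}(z)\bigr)+o(r^{\alpha-k})\;.$$
Along $\Gamma$ we have $\sum_iX_i(z)^2=0$ and $\sum_i|X_i(z)|^2=2$. Therefore
$$\lim_{r\to0}r^{2(k-\alpha)}G_k=2^{k-1}\bigl(\re(v^i\,\overline{v^j})\bigr)_{i,j}\;.$$
The right-hand side is nonzero and has rank at most two. As $n\geq3$, this contradicts Lemma \ref{lem:gram}, and the claim is proved.

So $\psi=\sum_{l\geq0}h_l(s,y)$, where $h_l$ is a homogeneous polynomial of degree $l$ in $y$. Cauchy's estimates give $|h_l(s,\theta)|\leq C^{l+1}$, for $s$ in a complex neighbourhood of $s_0$ and $\theta$ near $\theta_0$. The coefficients of a polynomial of degree at most $l$, in one variable, are bounded by its maximum on a fixed interval times a factor exponential in $l$. Hence $|h_l(s,y)|\leq C_1^{\,l+1}|y|^l$ for all $y\in\C^c$, and the series converges near $(s_0,0)$.
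\end{proof}

\begin{thm}\label{thm:nash}
Let $U\subseteq M$ be open and connected, and let $\phi:U\to\R^n$, $n\geq3$, be a harmonic morphism whose components are algebraic.

\quad{\rm (i)} If $M=\R^m$ and $\phi$ is nonconstant then $\phi$ is the restriction of a polynomial map of degree at most $\frac{m-2}{n-2}$\,.

\quad{\rm (ii)} If $M=S^m$ then $\phi$ is constant.
\end{thm}
\begin{proof}
We may assume that $\phi$ is nonconstant, so that $m\geq n\geq3$. Let $R_i(x,T)$ be irreducible real polynomials with $R_i(x,\phi^i(x))=0$. Let $\delta(x)$ be the product of their leading coefficients and discriminants with respect to $T$, and let $S=\{\delta=0\}\subseteq\R^m$.

By a \emph{branch} we mean a germ obtained from $\phi$ by real analytic continuation. Any branch is a harmonic morphism, and its components are roots of the $R_i$. So there are finitely many branches at each point, and they can be continued along any path which avoids $S$.

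Let $\Gamma\subseteq S$ be an analytic submanifold of codimension one or two. Suppose that $\delta$ is the product of a power of $r$ and a unit near $(s_0,\theta_0,0)$. Then every branch on a small wedge at $(s_0,\theta_0)$ has a Puiseux expansion. Indeed, the roots of $R_i$ form a finite unramified covering of the product of a polydisc in $(s,\theta)$ and a punctured disc in $r$, and they become bounded on multiplication by a power of $r$. By Proposition \ref{prop:wedge}, all these branches extend to a neighbourhood of $s_0$.

Choose a closed semialgebraic set $S_2\subseteq S$, of dimension at most $m-2$, such that $S\setminus S_2$ is empty or is an analytic hypersurface along which the multiplicity of $\delta$ is locally constant (see \cite{BCR}). The preceding paragraph applies on both sides of every point of $S\setminus S_2$. Hence $\phi$ can be continued along any path in the connected set $\R^m\setminus S_2$.

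Next, choose a closed semialgebraic set $S_3\subseteq S_2$, of dimension at most $m-3$, such that $S_2\setminus S_3$ is empty or is an analytic submanifold of codimension two. As $\R^m\setminus S_3$ is simply connected, the fundamental group of $\R^m\setminus S_2$ is generated by conjugates of meridians of the components $\Gamma$ of $S_2\setminus S_3$. On each $\Gamma$, choose $(s_0,\theta_0)$ at which the lowest order term of $\delta$, with respect to $y$, does not vanish. Then all the branches on a wedge at $(s_0,\theta_0)$ extend to a neighbourhood of $s_0$. So the meridian of $\Gamma$ acts trivially on them. It follows that $\phi$ extends to a single-valued harmonic morphism on $\R^m\setminus S_2$.

The remaining step is the argument of \cite{ABB}. The set $S_2$ is polar, and so is the point at infinity of $S^m$. The function $f(y)=(1+|y|^2)^{(2-n)/2}$ on $\R^n$ is positive and bounded, with $\Delta f<0$. By \eqref{e:hm}, $\Delta(f\circ\phi)=\lambda^2(\Delta f)\circ\phi\leq0$. Hence $f\circ\phi$ extends to a positive superharmonic function on $M$ (see \cite{AG}).

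If $M=S^m$, this function is constant, and thus $\lambda=0$. If $M=\R^m$, the minimum principle gives $f\circ\phi\geq C^{-1}(1+|x|)^{2-m}$ for some $C>0$. Therefore
$$|\phi(x)|\leq C_1\,(1+|x|)^{\frac{m-2}{n-2}}\;.$$
Being locally bounded, $\phi$ extends harmonically across $S_2$. A harmonic function on $\R^m$ with this growth is a polynomial of degree at most $\frac{m-2}{n-2}$\,.
\end{proof}

\section{The Liouville theorem}\label{s:liouville}

Here is the main result of the paper.

\begin{thm}\label{thm:main}
Let $U\subseteq\R^m$ be open and connected, and let $\phi:U\to\R^n$, $n\geq3$, be a nonconstant harmonic morphism. Suppose that $\Tc$ is bracket generating or, more generally, that $\phi$ admits a twistorial structure whose span is bracket generating.

Then $\phi$ is the restriction of a polynomial map of degree at most $\frac{m-2}{n-2}$\,.
\end{thm}
\begin{proof}
Being harmonic, $\phi$ is real analytic. It is algebraic by Theorem \ref{thm:algebraic}, and so Theorem \ref{thm:nash} applies.
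\end{proof}

The hypothesis can be expressed through the preimages under $\phi$ of the affine subspaces of codimension two. At regular points these are minimal submanifolds of codimension two \cite{BW}. Let $A_1,A_2$ be the shape operators of such a submanifold with respect to an orthonormal normal frame. We call $A=A_1+{\rm i}A_2$ its \emph{complex shape operator}. For minimal surfaces, the condition $A^2=0$ is superminimality.

\begin{cor}\label{cor:cases}
Let $U\subseteq\R^m$ be open and connected. A nonconstant harmonic morphism $\phi:U\to\R^n$, $n\geq3$, is polynomial in each of the following cases:

\quad{\rm (i)} its horizontal distribution is bracket generating at some point,

\quad{\rm (ii)} $A^2=0$ for the preimages of all the affine subspaces of codimension two,

\quad{\rm (iii)} $\phi$ is twistorial, in the sense of Example \ref{exm:hermitian}.
\end{cor}
\begin{proof}
Case (i) follows from $\Hc\subseteq\Tc$, and case (iii) from Example \ref{exm:hermitian}.

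For (ii) we use the notations of Example \ref{exm:canonical}, at a generic real point. The real level sets of $a\cdot\phi$ are preimages of affine subspaces of codimension two. Their complexified tangent space is identified with $V^\perp/\C V$. Up to a nonzero factor, $A$ is the endomorphism of this space induced by $H$. So $A^2=0$ means that
$$D_\zeta^\perp=\C V+H(V^\perp)$$
is isotropic. Then $\Tc^\perp\subseteq D_\zeta^\perp$ is both isotropic and real, and hence it is zero.
\end{proof}

In positive curvature we obtain a local nonexistence result.

\begin{cor}
There is no harmonic morphism from a connected open subset of $S^m$ to $\R^n$, $n\geq3$, whose horizontal distribution is bracket generating at some regular point.
\end{cor}
\begin{proof}
In stereographic coordinates, such a map would be real analytic and horizontally conformal for the Euclidean metric, with the same horizontal distribution. It would be algebraic, by Example \ref{exm:canonical} and Theorem \ref{thm:algebraic}. This contradicts Theorem \ref{thm:nash}(ii).
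\end{proof}

The hypothesis of Theorem \ref{thm:main} is satisfied by harmonic morphisms of every degree.

\begin{exm}
The product of quaternions $\phi(q_1,\dots,q_k)=q_1\cdots q_k$ is a harmonic morphism from $\R^{4k}$ to $\R^4$, as it is one in each variable. After complexification the $q_j$ are $2\times2$ matrices, and $a\cdot\phi=\alpha^{T}q_1\cdots q_k\,\beta$, with $\alpha,\beta\in\C^2$. Let $\xi$ be a matrix such that
$$\alpha^Tq_1\cdots q_{j-1}\,\xi=0\;,\qquad\xi\,q_{j+1}\cdots q_k\,\beta=0\;.$$
Adding $\xi$ to $q_j$ changes neither $a\cdot\phi$ nor its gradient. At a generic point, these $\xi$ span all the matrices as $\alpha$ and $\beta$ vary. Thus $\Tc$ is the whole tangent bundle.
\end{exm}

\begin{rem}\label{rem:open}
We do not know whether Theorem \ref{thm:main} holds with no hypothesis on $\Tc$. The results above show that a counterexample would have all of the following properties:

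\quad(1) it is transcendental (Theorem \ref{thm:nash}),

\quad(2) near a generic point there is a nonconstant function which is constant on the Gauss fibres of the level hypersurfaces of $a\cdot\phi$, for all null vectors $a$ at once (Theorem \ref{thm:main} and the Frobenius theorem),

\quad(3) $A^2\neq0$, generically (Corollary \ref{cor:cases}).

\noindent Note that $A$ is always nilpotent. Indeed, $HV=0$ gives $V(x+tV(x))=V(x)$, and so $H(x+tV(x))=H(x)\bigl(1+tH(x)\bigr)^{-1}$. This matrix is trace-free for all small $t$, whence $\trace H^j=0$ for all $j\geq1$.
\end{rem}

\section{Conformal foliations}\label{s:foliations}

A foliation is \emph{conformal} if, locally, it is given by a horizontally conformal submersion onto a manifold with a conformal structure. Its orthogonal complement $\Hc$ is \emph{algebraic} if the orthogonal projection onto $\Hc$ has algebraic entries. In codimension two, the transcendental holomorphic functions of several variables give many conformal foliations which are not algebraic. In higher codimension we have the following.

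\begin{thm}\label{thm:foliation}
Consider a real analytic conformal foliation of codimension $n\geq3$ on a connected open subset of $\R^m$. If its orthogonal complement $\Hc$ is bracket generating at some point then $\Hc$ is algebraic.
\end{thm}
\begin{proof}
We work locally, and complexify. Let $\phi$ be a horizontally conformal submersion defining the foliation.

Firstly, we recall the known fact that a null line which is horizontal at one point stays horizontal. Let $v\in\Hc_x$ be null and nonzero. By the Cauchy--Kovalevskaya theorem, there is a function $h$ on the codomain, with null differential, such that $V=\nabla(h\circ\phi)$ equals $v$ at $x$. Then $V$ is horizontal and $V\cdot V=0$. Hence $\nabla_VV=0$, and so $v\in\Hc_{x+tv}$ for small $t$.

Let $\Pi$ be the orthogonal projection onto $\Hc$. Let $(E_1,\dots,E_n)$ be an orthonormal frame of $\Hc$ obtained from columns of $\Pi$ by the Gram--Schmidt process. Its entries are algebraic over the field generated by those of $\Pi$. Let $\F$ be generated over $\C(x)$ by the entries of the $E_i$ and their partial derivatives. For a nonzero null vector $a\in\C^n$, put $k_a=\sum_ia_iE_i$. We claim that $k_a$ is algebraic with respect to $\F$.

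Let $y=x+t\,k_a(x)$, and let $a(\tau)$ be a curve of null vectors with $a(0)=a$. For small $t$ and $\tau$, define $x(\tau)$ by
$$x(\tau)+t\,k_{a(\tau)}\bigl(x(\tau)\bigr)=y\;,\qquad x(0)=x\;.$$
Then $v(\tau)=k_{a(\tau)}(x(\tau))$ belongs to $\Hc_y$ for all $\tau$, and hence so do its derivatives at $\tau=0$. By implicit differentiation, these derivatives have entries in $\F(t)$. For $t=0$ they reduce to the vectors $\sum_ia_i^{(j)}(0)E_i(x)$.

As $n\geq3$, the null cone is irreducible and spans $\C^n$. So finitely many such derivatives, for suitable curves, form a basis of $\Hc_y$. Therefore $\Pi(y)$ has entries in $\F(t)$, and the claim follows from Lemma \ref{lem:subfield}.

The vector fields $k_a$ generate $\Hc$. By Proposition \ref{prop:chains}, the entries of $\Pi$ are algebraic.
\end{proof}

Theorem \ref{thm:foliation} applies, at regular points, to any harmonic morphism from a space of constant curvature to a smooth Riemannian manifold of dimension at least three. Indeed, with respect to harmonic coordinates on the codomain, the components of such a map are harmonic, and hence analytic. Also, the conformality of a foliation depends only on the conformal class of the metric.

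\begin{cor}\label{cor:hyperbolic}
Let $M$ be a complete connected hyperbolic manifold of finite volume, and let $N$ be any Riemannian manifold with $3\leq\dim N<\dim M$. Then no harmonic morphism from $M$ to $N$ has a horizontal distribution which is bracket generating at some regular point.
\end{cor}
\begin{proof}
Suppose that such a map exists, and lift it to the ball model $B\subseteq S^m$ of the universal covering of $M$. Put $n=\dim N$. The critical set is closed and polar \cite{Fug}, so its complement is connected. By Theorem \ref{thm:foliation}, the Zariski closure $Z$ of the graph of $\Hc$, in the Grassmann bundle ${\rm Gr}_n(TS^m)$, has dimension $m$.

The variety $Z$ is invariant under $\pi_1(M)$. By the Borel density theorem \cite{Bor}, it is invariant under the identity component of the M\"obius group of $B$. But this group acts transitively on ${\rm Gr}_n(TB)$, whose dimension is $m+n(m-n)>m$.
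\end{proof}

\end{document}
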